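# Soft Subdivision Motion Planning with Square-Root Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A resolution-exact planner always halts, either with a path or with a guarantee that no path of a given clearance exists. Known planners of this kind refine boxes down to the resolution $\varepsilon$, so a robot with $d$ degrees of freedom may need $\varepsilon^{-d}$ boxes. We show that width $\sqrt\varepsilon$ suffices whenever the robot has a fixed thickness or safety margin.

Precisely, planning with margin $\rho$ and resolution $\varepsilon\le\rho$ takes $\Theta((\rho\varepsilon)^{-d/2})$ distance queries in the worst case, with no restriction on the shape of the robot or the obstacles. The same bound is tight for the number of moves in a path. A nondegenerate narrow passage costs only $O(\log(1/\varepsilon))$ boxes.

For a rigid planar $m$-gon among $n$ obstacle edges, with a fixed margin, we obtain running time near-linear in $m+n+1/\varepsilon$, which is optimal up to logarithmic factors. For an arbitrary rigid polyhedron in space we use $O(\varepsilon^{-5/2})$ boxes, against $\varepsilon^{-6}$ for a grid, and we show that $\Omega(\varepsilon^{-2})$ moves can be necessary.

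## 1. Introduction

In the **basic planning problem** we are given a robot, an obstacle set $\Omega$, and configurations $\alpha,\beta$. We must find a motion from $\alpha$ to $\beta$ that avoids $\Omega$, or report NO-PATH. Exact algorithms need algebraic computation, and sampling algorithms cannot report NO-PATH. Wang, Chiang and Yap [20] avoid both difficulties with *resolution-exact* planners, built by *Soft Subdivision Search* (SSS).

Zhou, Chiang and Yap [25] extended SSS to arbitrary rigid polygons, with a cost per box linear in the size of the robot. They asked for a similar treatment of complex robots in $\mathbb R^3$. The other factor in the running time is the number of boxes. To our knowledge, its optimal order has not been determined.

We state the problem with two parameters, $0<\varepsilon\le\rho\le1$. A **$(\rho,\varepsilon)$-planner** always halts, and satisfies two conditions:

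- every path that it outputs has clearance at least $\rho$;
- it outputs NO-PATH only if no path has clearance at least $\rho+\varepsilon$.

One may read $\rho$ as a safety margin. One may also read it as a thickness: the physical robot is the $\rho$-expansion of a skeleton, as in sphere and capsule models or the thick links of [23]. Finally, resolution-exactness with resolution $\varepsilon_0$ and accuracy constant $K\in(1,\sqrt2\,]$ is obtained by taking $\rho=\varepsilon_0/K$ and $\rho+\varepsilon=K\varepsilon_0$.

**What is New in This Paper.** The usual certificate says that a configuration with spare clearance $c$ is surrounded by a free ball of radius about $c$. We use a different one. Such a configuration *sees*, along a straight segment, every free configuration within distance about $\sqrt{\rho c}$. A box can therefore be settled while it still straddles the boundary of the free space.

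For fixed $\rho$ this gives the following worst-case bounds. The second column credits ordinary subdivision of a rigid robot with refining only along the boundary.

| Robot | Refining to width $\varepsilon$ | Boxes used here | Moves required |
|---|---|---|---|
| Any, $d$ degrees of freedom | $\varepsilon^{-d}$ | $O(\varepsilon^{-d/2})$ | $\Omega(\varepsilon^{-d/2})$ |
| Rigid, in the plane | $\varepsilon^{-2}$ | $O(\varepsilon^{-1})$ | $\Omega(\varepsilon^{-1})$ |
| Rigid, in space | $\varepsilon^{-5}$ | $O(\varepsilon^{-5/2})$ | $\Omega(\varepsilon^{-2})$ |

The first row is our main result (Theorems 4 and 10). It is tight in both $\rho$ and $\varepsilon$. The lower bound applies to every planner, whether exact, sampling or subdivision.

The planner is also adaptive. Nondegenerate narrow passages cost $O(\log(1/\varepsilon))$ boxes (Theorem 5). For a planar rigid robot with a randomly perturbed margin, the same bound holds in expectation in *every* environment (Theorem 7).

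Our predicate applies to any polyhedral robot in $\mathbb R^3$ at a cost linear in its size, as sought in [25]. The pieces of the robot are combined by a minimum rather than a Boolean rule, and need not have any special shape. For rigid robots we can also make the dependence on robot and obstacle size additive (Theorem 9).

**Remark.** We work in the real RAM model, and our constants grow at least exponentially with $d$. We report no experiments. The gain in the exponent requires $\varepsilon\ll\rho$; Theorem 10 shows that no gain is possible for general robots when $\varepsilon=\rho$.

**Previous Related Work.** Subdivision planning goes back to Brooks and Lozano-Pérez [3]. SSS planners exist for rods and rings [14], and for a triangle in space with $K<18.3$ [24]. For probabilistic roadmaps, Tsao, Solovey and Pavone [18] show that $\Theta(\delta^{-d})$ samples are necessary and sufficient to find $\delta$-clear paths in general free spaces. Recent certified planning [21] still uses the linear-radius ball.

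Exact planning is treated in [6]. For a planar $m$-gon it takes time roughly $(mn)^2$ [13], and near-quadratic time in $n$ is conditionally necessary [10].

The closest earlier idea is the star-shaped roadmap of Varadhan and Manocha [19], which subdivides until the free part of each cell is visible from a guard. We take the notion of a guard from them. What we add is a guard test that depends on a single clearance value, together with its complexity analysis.

Semiconcavity of squared distance is classical [5]. Square-root savings from curvature bounds are known in convex approximation [7], optimization [17], proximity search [1] and collision detection [9]. Lemma 6 is a discrete form of estimates for the singular sets of convex functions [2]. Theorem 7(ii) is in the spirit of Fu's theorem on critical values of distance functions [11]. Our lower bounds draw on mountain climbing [12] and on lower bounds for moving a ladder [15].

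**Overview of the Paper.** Section 2 fixes the model. Section 3 treats general robots and Section 4 treats complex rigid robots. Section 5 states the lower bounds, and Section 6 concludes. The proofs are collected in the appendix.

## 2. Review: Fundamentals of Soft Subdivision

**Configuration space.** The space $X$ is a finite union of $d$-dimensional cubes of one axis-parallel grid in some $\mathbb R^D$. These cubes are the **roots**, and they have width $w_0\le 1/2$.

A translation or a joint with limits contributes an interval factor to $X$. A planar rotation contributes the boundary of a square. A spatial rotation contributes the boundary of $[-1,1]^4$, read as quaternions; this is the cubic model of [6, 24]. It covers $SO(3)$ twice, so one tries both lifts of the goal.

Let $U$ be the union of all segments of length at most $4\sqrt d\,w_0$ with endpoints in $X$. We take $w_0$ small enough that every point of $U$ describes a configuration, by radial projection of the rotational factors. Output paths lie in $U$.

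**Clearance.** The robot is a compact set $A$ of body points. In configuration $q$, the point $a\in A$ is at position $\Phi_a(q)\in\mathbb R^k$. The obstacle set $\Omega$ is compact. For a **pair** $\pi=(a,o)\in A\times\Omega$, put
$$\varphi_\pi(q)=|\Phi_a(q)-o|^2,\qquad F(q)=\min_\pi\varphi_\pi(q).$$
The **clearance** of $q$ is $f(q)=\sqrt{F(q)}$. Self-collisions can be included by adding pairs of body points.

We assume that each $\varphi_\pi$ is $C^2$ near $U$, with
$$|\nabla\varphi_\pi|\le\kappa,\qquad \|\nabla^2\varphi_\pi\|\le2\kappa .$$
This holds for rigid bodies and for chains or trees of revolute and prismatic joints in a bounded workspace. The constant $\kappa$ depends on the kinematics and the size of the workspace, and not on any shape. Our $O(\cdot)$ constants may depend on $X$, $\kappa$ and the size of the workspace.

A **distance query** at $q$ returns $F(q)$ and $\nabla\varphi_\pi(q)$ for a closest pair $\pi$. If $A$ and $\Omega$ are unions of $m$ and $n$ simplices, a query takes $O(mn)$ time by brute force.

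**Boxes.** A **box** is obtained from a root by repeated splitting into $2^d$ congruent children. For a box $B$ of width $w$, let $B^*$ be the concentric cube of width $3w$, intersected with the root of $B$. Throughout,
$$\tau=\rho^2,\qquad \Delta=(\rho+\varepsilon)^2-\rho^2\ge2\rho\varepsilon,\qquad \eta=\kappa d w^2 .$$
We call $q$ **free** if $F(q)\ge\tau$.

## 3. General Robots

### 3.1 Guards

**Lemma 1.** *Let $[p,q]\subseteq U$ and $0\le t\le1$. Then*
$$F((1-t)p+tq)\ge(1-t)F(p)+tF(q)-\kappa t(1-t)|p-q|^2, \tag{1}$$
*and the same holds for the minimum over any set of pairs. In particular, if $q$ is free and $F(p)\ge\tau+\kappa|p-q|^2$, then all of $[p,q]$ is free.*

By (1), the function $u(x)=\kappa|x|^2-F(x)$ is convex on each root. We next bound its total curvature.

Let $B$ have center $c$ and width $w$, and put $H=2dw$. Call $B$ **interior** if $c$ is at distance at least $H$ from the boundary of its root. For such a box, with $e_1,\dots,e_d$ the axes of the root, define
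$$S(B)=\sum_{i=1}^d\big(u(c+He_i)-2u(c)+u(c-He_i)\big).$$

**Lemma 2.** *(i) If $B$ is interior and $\ell$ is an affine function supporting $u$ at $c$, then $0\le u-\ell\le S(B)$ on $B^*$.*

*(ii) The sum of $S(B)$ over all interior boxes of width $w$ is $O(w^{2-d})$. Only $O(w^{1-d})$ boxes of width $w$ are not interior.*

Since $F$ is nearly concave on a box, a guard can be found by convex optimization.

**Lemma 3.** *For $Q=B$ or $Q=B^*$, we can find $p\in Q$ with $F(p)\ge\max_QF-3\eta$, using $O(\log(1/w))$ queries and $\operatorname{polylog}(1/w)$ further time. Doing so for all boxes of width $w$ takes $O(w^{-d})$ queries and time in total.*

### 3.2 The Soft Predicate and the Subdivision Scheme

Apply Lemma 3 to obtain $p_B\in B^*$ and $p'_B\in B$. We classify $B$ as

- **GUARDED**, with guard $p_B$, if $F(p_B)\ge\tau+16\eta$;
- **STUCK** if it is not GUARDED and $F(p'_B)<\tau-3\eta$;
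- **MIXED** otherwise.

A STUCK box contains no free point. A MIXED box satisfies
$$\tau-3\eta\ \le\ \max_BF\ \le\ \max_{B^*}F\ <\ \tau+19\eta. \tag{2}$$

The planner is as follows.

1. If $\alpha$ or $\beta$ is not free, output NO-PATH.
2. Starting from the roots, split every MIXED box with $19\eta>\Delta$.
3. Join the guards of any two GUARDED leaves that intersect. Join $\alpha$ and $\beta$ to the guards of the GUARDED leaves containing them.
4. Output a path from $\alpha$ to $\beta$ in this graph, or NO-PATH if there is none.

The edges in Step 3 need no collision test.

**Theorem 4.** *This is a $(\rho,\varepsilon)$-planner. It uses $O((\rho\varepsilon)^{-d/2})$ boxes, distance queries and further operations, and its output has $O((\rho\varepsilon)^{-d/2})$ segments.*

### 3.3 Narrow Passages

For $q$ in a given root, define
$$\operatorname{slope}(q)=\limsup_{x\to q}\frac{(F(x)-F(q))_+}{|x-q|},$$
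where $x$ ranges over that root. Call $q$ **critical** if its slope is zero.

When there are finitely many pairs, call a critical point **nondegenerate** if the following usual conditions hold:

- it is interior to a root;
- the gradients $\nabla\varphi_j$ of its closest pairs are affinely independent;
- some convex combination $\sum\lambda_j\nabla\varphi_j$ vanishes, with all $\lambda_j>0$;
- the Hessian of $\sum\lambda_j\varphi_j$ is nonsingular on the subspace orthogonal to these gradients.

**Theorem 5.** *(i) Let $Z\subseteq X$ be nonempty and let $\gamma>0$. Suppose that $\operatorname{slope}(q)\ge\gamma\operatorname{dist}(q,Z)$ whenever $|F(q)-\tau|\le\gamma$. If $N_w$ boxes of width $w$ meet $Z$, then $O_\gamma(N_w)$ boxes of width $w$ are MIXED.*

*(ii) Suppose that there are finitely many pairs and that all critical points of clearance $\rho_0>0$ are nondegenerate. Then for all $\rho$ near $\rho_0$ the planner uses $O(\log(2/\varepsilon))$ boxes. The constant depends on the instance, but not on $\rho$ or $\varepsilon$.*

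For comparison, let a disc of radius $\rho$ pass between two points at distance $2(\rho+\varepsilon)$. The free corridor has width $O(\varepsilon)$ over a length $\sqrt\varepsilon$. A chain of entirely free squares through it therefore needs $\Omega(\varepsilon^{-1/2})$ squares.

## 4. Complex Rigid Robots

Now let $A\subseteq\mathbb R^k$ be rigid, with $(k,d)=(2,3)$ or $(3,6)$. The space $X$ is the product of a cube of translations and the rotation model. We write $ga=Ra+t$ for the position of $a$.

### 4.1 Counting Boxes

Call $B$ **flat** if $\max_{B^*}F-\max_BF\le22\eta$. Flatness does not depend on $\rho$. By (2), every MIXED box is flat.

**Lemma 6.** *For $0<r\le1$, the number of flat boxes of width $w$ with $\max_BF\ge r^2$ is $O(r^{-1}w^{1-d})$.*

**Theorem 7.** *For every rigid robot and every obstacle set:*

*(i) The planner uses $O(\rho^{-1}(\rho\varepsilon)^{-(d-1)/2})$ boxes.*

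*(ii) Fix $r>0$, let $\varepsilon\le r$, and draw $\rho$ uniformly from an interval of length $\sigma$ in $[r,1]$. The expected number of boxes is $O_r(\sigma^{-1}\log(2/\varepsilon))$ in the plane and $O_r(\sigma^{-1}\varepsilon^{-3/2})$ in space.*

### 4.2 Removing the Factor $mn$

Fix $\rho$; constants in this subsection may depend on it. Take a grid of width $w\le\rho/8$ in $\mathbb R^k$. A **sample** of a compact set $E$ is a cell center $x$ with $|\operatorname{dist}(x,E)-\rho/2|\le w$. With each sample $x$ we store a nearest point $\bar x\in E$.

**Lemma 8.** *(i) Each of $A$ and $\Omega$ has $O(w^{1-k})$ samples, and they can be found with $O(w^{1-k})$ nearest-point computations.*

*(ii) If a placement $g$ has clearance exactly $\rho$, then there are samples $x$ of $A$ and $y$ of $\Omega$ with*
$$|gx-y|\le2w,\qquad |R(x-\bar x)+(y-\bar y)|\le10w,\qquad |g\bar x-\bar y|^2\le\tau+40w^2 .$$

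We call $(x,y)$ a **witness** for $g$. The first two inequalities confine each witness to few boxes.

**Theorem 9.** *Fix $\rho$, and suppose that the start has clearance greater than $\rho$. There is a $(\rho,\varepsilon)$-planner with the following running times.*

*(i) For a polygonal robot and obstacles with $m$ and $n$ edges,*
$$O\big((m+n)\log(m+n)+\varepsilon^{-1}\operatorname{polylog}(1/\varepsilon)\big).$$

*(ii) For a robot and obstacles in $\mathbb R^3$ given as unions of $m$ and $n$ simplices,*
$$O\big((m+n)\varepsilon^{-1}+\varepsilon^{-5/2}\operatorname{polylog}(1/\varepsilon)\big).$$

## 5. Lower Bounds

We say that a path **needs $N$ moves** if one of its coordinates changes direction at least $N$ times. Such a path has $\Omega(N)$ pieces in any piecewise polynomial representation of bounded degree. Writing it down in that form takes $\Omega(N)$ time.

**Theorem 10.** *Let $d\ge2$, let $0<\varepsilon\le\rho\le1$, and let $\rho\varepsilon$ be sufficiently small.*

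*(i) There is a fixed mechanism in $\mathbb R^3$ with $d$ degrees of freedom and the following property. For suitable obstacles, start and goal, a path of clearance $\rho+\varepsilon$ exists, and every path of clearance $\rho$ needs $\Omega((\rho\varepsilon)^{-d/2})$ moves.*

*(ii) For a point robot with $d$ degrees of freedom in $\mathbb R^{d+1}$, merely deciding between a path and NO-PATH takes $\Omega((\rho\varepsilon)^{-d/2})$ distance queries. This holds even for randomized algorithms with error probability $1/3$.*

**Theorem 11.** *Let $k\in\{2,3\}$ and $\rho=1$, and let $\varepsilon$ be sufficiently small. There are a connected rigid polyhedral robot and polyhedral obstacles in $\mathbb R^k$, with $O(\varepsilon^{-(k-1)/2})$ faces, and a start and goal, with the following property. A path of clearance $1+\varepsilon$ exists, and every path of clearance $1$ needs $\Omega(\varepsilon^{-(k-1)})$ moves.*

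Thus Theorem 4 is optimal up to a constant factor, and Theorem 9(i) up to logarithmic factors.

## 6. Conclusions

The worst-case cost of planning with margin $\rho$ and resolution $\varepsilon$ is $\Theta((\rho\varepsilon)^{-d/2})$. In the parameters of resolution-exactness, this is $\Theta(\varepsilon_0^{-d}(K-1)^{-d/2})$. A single subdivision planner attains this bound and also adapts to narrow passages.

Two problems remain open. First, for rigid robots in space the exponent lies between $2$ and $5/2$. We expect $2$ for the number of screw motions, because spinning about a contact normal preserves that contact. Second, all our comparisons have slack of order $\eta$, but we have not carried out a finite-precision analysis. Such an analysis and an implementation would show how much of the gain survives in practice.

## APPENDIX: Proofs

### Proof of Lemma 1

Each function $\varphi_\pi(x)-\kappa|x|^2$ is concave along $[p,q]$, so any minimum of them is concave there. This is (1). Under the last hypothesis, the right side of (1) is at least $\tau+\kappa(1-t)^2|p-q|^2\ge\tau$. ∎

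### Proof of Lemma 2

(i) The function $u-\ell$ is convex and nonnegative, and it vanishes at $c$. Its values at the $2d$ points $c\pm He_i$ add up to $S(B)$. Every $x\in B^*$ has $\|x-c\|_1\le3dw/2\le H$, so it lies in the convex hull of these points.

(ii) Consider the centers of interior boxes on one line parallel to $e_i$. They have spacing $w$, and $H$ is $2d$ such steps. The sum of their second differences in direction $e_i$ therefore telescopes to $O(1)$ terms of the form $\pm(u(x+He_i)-u(x))$. Each term is $O(w)$, since $u$ is Lipschitz. There are $O(w^{1-d})$ such lines.

The boxes that are not interior lie within $O(w)$ of the boundary of a root, which gives the last claim. ∎

### Proof of Lemma 3

We use the center-of-gravity method ([16]; see [4, Theorem 2.1]). Suppose that a concave function on a convex body in $\mathbb R^d$ takes values in an interval of length $V$. After $t$ evaluations of values and supergradients, the method finds a point whose value is within $V(1-1/e)^{t/d}$ of the maximum.

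Let $c$ be the center of $B$ and put $G(x)=F(x)-\kappa|x-c|^2$. This function is concave and differs from $-u$ by an affine function. On $B^*$ we have $0\le F-G\le9\eta/4$. It therefore suffices to maximize $G$ over $Q$ to within $3\eta/4$.

A query at $q$ returns the gradient of some $\varphi_\pi\ge F$ with $\varphi_\pi(q)=F(q)$. Hence $\nabla\varphi_\pi(q)-2\kappa(q-c)$ is a supergradient of $G$ at $q$.

Let $\ell\ge G$ be the affine function obtained in this way at $c$. Put
$$\lambda=\max_Q\ell,\qquad \nu=\max_Q(\ell-G).$$
The second maximum is attained at a vertex of $Q$, so $2^d$ queries find it. We always have $\nu=O(w)$. If $B$ is interior, then $\nu\le S(B)$ by Lemma 2(i).

If $\nu\le3\eta/4$, return a vertex that maximizes $\ell$. Otherwise let $P=\{x\in Q:\ell(x)\ge\lambda-\nu\}$. Since $\max_QG\ge\lambda-\nu$, the polytope $P$ contains a maximizer of $G$. On $P$, the values of $G$ lie in $[\lambda-2\nu,\lambda]$.

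So $t=O(\log(2+\nu/w^2))$ steps on $P$ suffice. Each step computes the centroid of a polytope with $O(t)$ facets, which takes $t^{O(1)}$ time in fixed dimension. This proves the first claim.

The cost of one box is also $O(1+\nu/w^2)$. By Lemma 2(ii), the interior boxes of width $w$ cost $O(w^{-d})$ in total. The remaining $O(w^{1-d})$ boxes cost $O(1/w)$ each. ∎

### Proof of Theorem 4

*Output paths are free.* Let $B,B'$ be intersecting GUARDED leaves of widths $w\ge w'$. Both guards are within $2\sqrt d\,w$ of a common point of the two boxes. Hence $[p_B,p_{B'}]\subseteq U$ and $\kappa|p_B-p_{B'}|^2\le16\eta$, where $\eta$ is that of $B$. Since $p_{B'}$ is free, Lemma 1 shows that the whole segment is free. The same argument applies to the edges at $\alpha$ and $\beta$.

*A clear path is not missed.* Suppose that a path in $X$ from $\alpha$ to $\beta$ has $F\ge\tau+\Delta$ throughout. It meets no STUCK leaf. A MIXED leaf has $19\eta\le\Delta$, so by (2) the path meets no MIXED leaf either.

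The leaves that it meets are finitely many closed sets covering a connected set. Their intersection graph is therefore connected. All of them are GUARDED, so Step 4 finds a path.

*Cost.* A box is split only if $19\kappa dw^2>\Delta$, so all widths are $\Omega(\sqrt{\rho\varepsilon})$. Summing Lemma 3 over the dyadic widths gives $O((\rho\varepsilon)^{-d/2})$.

To build the graph, process the boxes level by level. For each box, keep the $O(1)$ boxes that meet it and either have the same width or are wider leaves. The list of a child is obtained from that of its parent in constant time. So the graph has linear size and is built and searched in linear time. ∎

### Proof of Theorem 5

(i) There are $O_\gamma(1)$ boxes with $19\eta>\gamma$. Let $B$ be any other MIXED box, and let $p$ maximize $F$ on $B$. Let $q$ maximize $F(x)-23\kappa d|x-p|^2$ on $B^*$. By (2),
$$23\kappa d|q-p|^2\le F(q)-F(p)\le22\kappa dw^2 .$$
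So $|q-p|<w$, and $B^*$ contains a neighborhood of $q$ in the root. Maximality of $q$ gives $\operatorname{slope}(q)\le46\kappa dw$. Also $|F(q)-\tau|\le19\eta\le\gamma$. Hence $B$ lies within $O_\gamma(w)$ of $Z$, which proves (i).

(ii) By the concavity in Lemma 1,
$$\operatorname{slope}(q)=\sup_{x\ne q}\frac{(F(x)-F(q)-\kappa|x-q|^2)_+}{|x-q|}.$$
So the slope is lower semicontinuous on each root. At an interior point, it equals the distance from $0$ to the convex hull of the gradients of the closest pairs.

Let $z$ be a nondegenerate critical point with closest pairs $0,\dots,s$. For weights $\mu$ that sum to one, define
$$\Psi(q,\mu)=\Big(\sum_j\mu_j\nabla\varphi_j(q),\ \varphi_1(q)-\varphi_0(q),\dots,\varphi_s(q)-\varphi_0(q)\Big).$$
Then $\Psi(z,\lambda)=0$. We claim that the derivative of $\Psi$ at $(z,\lambda)$ is invertible.

Let $(\dot q,\dot\mu)$ be in its kernel. The numbers $\nabla\varphi_j\cdot\dot q$ are all equal, and their $\lambda$-average is zero, so they all vanish. Project the first component onto the subspace orthogonal to the gradients. The Hessian condition then gives $\dot q=0$, and affine independence gives $\dot\mu=0$. Thus $|q-z|=O(|\Psi(q,\mu)|)$ near $(z,\lambda)$.

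Now let $q$ be near $z$ and have small slope. The convex hull of a proper subset of the gradients stays away from $0$. So all of the pairs $0,\dots,s$ are closest at $q$, and the weights $\mu$ that realize the slope are near $\lambda$. Therefore $|\Psi(q,\mu)|=\operatorname{slope}(q)$, and $|q-z|=O(\operatorname{slope}(q))$. When the slope is not small, this bound is trivial.

It follows that the critical points of clearance $\rho_0$ are isolated, hence finite in number. Let $Z$ be their set, or any single point if there are none. Near every other point of clearance $\rho_0$ the slope is bounded below, by lower semicontinuity.

By compactness, the hypothesis of (i) holds with a single $\gamma$ for all $\rho$ near $\rho_0$. So each of the $O(\log(2/\varepsilon))$ levels has $O(1)$ MIXED boxes. ∎

### Proof of Lemma 6

Let $c_0>0$ be a small constant. If $w>c_0r$, the total number $O(w^{-d})$ of boxes is already within the bound. So assume $w\le c_0r$. By Lemma 2(ii), we need only count interior boxes.

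Let $B$ be such a flat box, and let $p$ maximize $F$ on $B$, so that $f(p)\ge r$. Let $h$ be the translation of length $w$ that moves the robot point of a closest pair directly away from its obstacle point. Then $p\pm h\in B^*$, and
$$F(p-h)\le(f(p)-w)^2,\qquad F(p+h)\le F(p)+22\eta .$$
For small $c_0$ it follows that
$$u(p+h)-2u(p)+u(p-h)\ \ge\ 2rw-w^2-22\eta\ \ge\ rw .$$
Subtracting an affine function from $u$ does not change the left side. So by Lemma 2(i), the left side is at most $2S(B)$. Each box being counted thus has $S(B)\ge rw/2$, and Lemma 2(ii) finishes the proof. ∎

### Proof of Theorem 7

Every box other than a root is one of the $2^d$ children of a MIXED box. It suffices to count MIXED boxes.

(i) If $3\eta\le3\rho^2/4$, then by (2) a MIXED box is flat and has $\max_BF\ge\rho^2/4$. Lemma 6 gives $O(\rho^{-1}w^{1-d})$ such boxes of width $w$. Otherwise $w=\Omega(\rho)$, and the same bound is trivial. Now sum over dyadic $w=\Omega(\sqrt{\rho\varepsilon})$.

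(ii) There are $O_r(1)$ boxes with $3\eta>3r^2/4$. Any other box can be MIXED only if it is flat and has $\max_BF\ge r^2/4$. These conditions do not involve $\rho$, and they leave $O_r(w^{1-d})$ boxes of width $w$.

By (2), such a box is MIXED only when $\rho^2$ lies in a fixed interval of length $22\eta$. This has probability $O_r(w^2/\sigma)$. So the expected number of MIXED boxes of width $w$ is $O_r(w^{3-d}/\sigma)$. Sum over dyadic $w=\Omega_r(\sqrt\varepsilon)$, with $d=3$ or $d=6$. ∎

### Proof of Lemma 8

(i) We first show that for $s\le\rho/4$, the shell $\{x:|\operatorname{dist}(x,E)-\rho/2|\le s\}$ has volume $O(s)$. Cover $E$ by $O(1)$ compact parts of diameter at most $\rho/8$. The shell of $E$ lies in the union of the shells of the parts.

Fix a part and a ray starting at one of its points. Once the distance to the part is at least $\rho/4$, the direction from any nearest point makes an angle of at most $30^\circ$ with the ray. From then on the distance grows at rate at least $1/2$. So the shell of the part meets each such ray in length $O(s)$, and the volume bound follows.

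Now descend a quadtree or octree. Keep a cell of width $s$ if the distance from its center to $E$ is within $s$ of $\rho/2$. Since $k\le3$, the parent of a kept cell is kept. A kept cell lies in the shell of half-width $2s$, so there are $O(s^{1-k})$ kept cells of width $s$. Sum over the levels.

(ii) Let $a\in gA$ and $o\in\Omega$ be a closest pair, with midpoint $z$. Then $z$ is at distance exactly $\rho/2$ from both sets. The centers $x$ and $y$ of the cells containing $g^{-1}z$ and $z$ are samples, and $|gx-z|,|y-z|\le w$. This gives the first inequality.

Put $a'=g\bar x$ and $o'=\bar y$. The function $\psi(\xi)=|\xi-a'|^2-|\xi-a|^2$ is affine, with gradient $2(a-a')$. We have $\psi(gx)\le0$ and $\psi(o)\ge0$. Hence
$$|a-a'|^2+\psi(o)=2\psi(z)\le4w|a-a'| .$$
It follows that $|a-a'|\le4w$ and $\psi(o)\le4w^2$. The latter says that $|a'-o|^2\le\tau+4w^2$. By symmetry, $|o-o'|\le4w$ and $|a-o'|^2\le\tau+4w^2$.

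The vectors $R(x-\bar x)$ and $y-\bar y$ are within $5w$ of the opposite vectors $z-a$ and $z-o$. This gives the second inequality. Finally,
$$|a'-o'|^2=|a'-o|^2+|a-o'|^2-|a-o|^2-2(a'-a)\cdot(o'-o)\le\tau+40w^2 .\qquad∎$$

### Proof of Theorem 9

Choose a box width $w=\Theta(\sqrt\varepsilon)$ with $w\le\rho/8$ and $40w^2+5\eta\le\Delta$. Compute the samples by Lemma 8(i).

In space, brute force does this in $O((m+n)w^{-2})$ time. In the plane, use the Voronoi diagrams of the edges [22] with point location [8]. These take $O((m+n)\log(m+n))$ time to build and logarithmic time per nearest-point computation. It remains to plan in $O(w^{1-d}\operatorname{polylog}(1/w))$ time.

*Lists.* Let $B$ be a box of width $w$ whose center is the placement $(R,t)$. Let $\Pi(B)$ consist of the pairs of samples $(x,y)$ with
$$|Rx+t-y|\le Cw,\qquad |R(x-\bar x)+(y-\bar y)|\le Cw .$$
By Lemma 8(ii), we can choose the constant $C$ so that the following holds:

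(W) If $q\in U$ is within $2\sqrt d\,w$ of the center of $B$ and $f(q)=\rho$, then every witness for $q$ belongs to $\Pi(B)$.

Fix $(x,y)$. Since $|x-\bar x|\ge\rho/4$, the second condition confines $R$ to an $O(w)$-neighborhood of one rotation if $k=2$, or of a circle of rotations if $k=3$. That allows $O(1)$ or $O(1/w)$ rotation cells, respectively. For each of them, the first condition allows $O(1)$ translation cells.

There are $O(w^{2-2k})$ pairs of samples. So in both dimensions the lists have total size $O(w^{1-d})$.

To compute the lists, bucket the vectors $y-\bar y$ in a grid of width $w$. For each rotation cell and each $x$, inspect the buckets near $-R(x-\bar x)$. This makes $O(w^{1-d})$ lookups. The candidates found satisfy the second condition with a larger constant, so they also number $O(w^{1-d})$.

*The graph.* Call a box of width $w$ **listed** if its list is nonempty. Starting from the roots, split every box that properly contains a listed box. This produces $O(w^{1-d}\log(1/w))$ leaves. Call the unlisted leaves **empty**. By (W), no point of $U$ within $\sqrt d\,w$ of an empty leaf has clearance exactly $\rho$.

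For a listed box $B$, put
$$F_B=\min_{(x,y)\in\Pi(B)}\varphi_{(\bar x,\bar y)}\ \ge\ F .$$
The first claim of Lemma 3 applies to $F_B$, with queries that take $O(|\Pi(B)|)$ time. Use it to find $p_B\in B$ with $F_B(p_B)\ge\max_BF_B-3\eta$. Put $\tau'=\tau+40w^2+2\eta$, and call $B$ **guarded** if $F_B(p_B)\ge\tau'$.

The nodes of the graph are the guards $p_B$ of the guarded boxes and the centers of the empty leaves. Join two nodes when their boxes intersect. Two guards are joined by a segment. Every other edge consists of two segments through a common point of the boxes.

Join $\alpha$ to the node of a leaf $B$ containing it, provided that $B$ is empty, or that $B$ is guarded and $F_B(\alpha)\ge\tau'$. Treat $\beta$ in the same way. Search this graph as before.

*Correctness.* We claim that no edge contains a point of clearance exactly $\rho$. For edges involving an empty leaf, this was noted above.

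Suppose that $q\in[p_B,p_{B'}]$ has $f(q)=\rho$. By (W), a witness for $q$ belongs to both lists. Its function $\varphi$ is therefore at least $\tau'$ at both endpoints. The segment has length at most $2\sqrt d\,w$, so (1) gives
$$\varphi(q)\ge\tau'-\eta>\tau+40w^2 .$$
This contradicts Lemma 8(ii). The edges at $\alpha$ and $\beta$ are handled identically. Since $f(\alpha)>\rho$, continuity shows that every output path is free.

Conversely, suppose that a path has $F\ge\tau+\Delta\ge\tau'+3\eta$. Since $F_B\ge F$, it meets only empty and guarded leaves, and its endpoints pass their tests. So the search succeeds. ∎

### Proof of Theorem 10

Put $\delta=2\sqrt{\rho\varepsilon}$, so that $(\rho-\varepsilon)^2+\delta^2=(\rho+\varepsilon)^2$.

**(i)** *The mechanism.* Let $X=[0,1]^d$. There are $d$ horizontal rods, at heights between $3$ and $4$, long enough to cross their neighbors. For odd $i$, rod $i$ is parallel to the second axis and has first coordinate $3i+x_i$. For even $i$, the two axes exchange roles.

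For each $i<d$, a vertical probe hangs from the crossing of rods $i$ and $i+1$ down to height $0$. Its tip ranges over a unit square with coordinates $(x_i,x_{i+1})$. These squares are at distance at least $5$ from one another.

Under square $i$, at depth $\rho-\varepsilon$, we place a copy of a set $Z_i\subseteq[0,1]^2$. Then:

- clearance $\rho$ forces $(x_i,x_{i+1})\notin Z_i$ for all $i$;
- the clearance is at least $\rho+\varepsilon$ if every $(x_i,x_{i+1})$ is at distance at least $\delta$ from $Z_i$.

*The obstacles.* Let $M$ be the largest multiple of $6$ with $M\le1/(6\delta)$. For $0<j<M$, the set $Z_i$ contains a **wall** at $x_i=j/M$. This wall covers $x_{i+1}\in[0,\frac23]$ if $j$ is odd, and $x_{i+1}\in[\frac13,1]$ if $j$ is even. The walls divide the square into $M$ corridors.

The last set $Z_{d-1}$ also has **baffles**. For each integer $l\in[M/3,2M/3]$, every corridor has a baffle at $x_d=l/M$. It covers the left two thirds of the corridor if $l$ is odd, and the right two thirds if $l$ is even.

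*A clear path.* Call $\frac1{2M}$ and $1-\frac1{2M}$ the extreme values; both are corridor centers. Start with every coordinate at $\frac1{2M}$. We define a procedure Move$(i)$ that takes $x_i$ from one extreme to the other. It is called only when the earlier coordinates are at corridor centers and the later ones are at extremes.

For $i<d$, slide $x_i$ from each corridor center to the next. Before crossing a wall, call Move$(i+1)$ if needed, so that $x_{i+1}$ is at the extreme on the open side of that wall.

For $i=d$, pass the baffles alternately at $5/6$ and $1/6$ of the corridor width, changing sides midway between them. Then return $x_{d-1}$ to the corridor center.

Every pair $(x_i,x_{i+1})$ stays at distance at least $1/(6M)\ge\delta$ from $Z_i$. We take the goal to be the final configuration of Move$(1)$.

*Every path is long.* A **crossing** of $x_i$ is a minimal time interval in which $x_i$ passes from one end of $[\frac13,\frac23]$ to the other. For $i<d$, a crossing of $x_i$ passes $M/3+1$ consecutive walls. At these walls, $x_{i+1}$ is alternately above $\frac23$ and below $\frac13$. So the crossing contains $M/3$ disjoint crossings of $x_{i+1}$.

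Since $x_1$ has a crossing, $x_d$ has at least $(M/3)^{d-1}$ of them. During each of these, $x_{d-1}$ is confined to one corridor, and the baffles make it change direction at least $M/3-1$ times. The total is $\Omega(M^d)=\Omega((\rho\varepsilon)^{-d/2})$.

**(ii)** We use a construction that is needed again for Theorem 11. Divide a cube into a grid of $N$ cells, and order them $Q_1,\dots,Q_N$ so that consecutive cells share a facet. Call the facet between $Q_j$ and $Q_{j+1}$ **door** $j$. The **central path** joins the centers of the cells in order.

Apply this to $[0,1]^d$ with $N=\lfloor1/(2\delta)\rfloor^d$. Let $Z$ be the union of all facets other than doors. The robot is the point $(x,0)\in\mathbb R^{d+1}$. The obstacles are a copy of $Z$ at depth $\rho-\varepsilon$ and a floor at depth $\rho+\varepsilon$. The start and goal are the centers of $Q_1$ and $Q_N$. The central path has clearance $\rho+\varepsilon$.

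Adding any one door to $Z$ destroys every path of clearance $\rho$. Because of the floor, it changes the answer to a query only if the query lies within $\delta$ of that door.

On the original instance, a correct algorithm must therefore query within $\delta$ of each door with probability at least $1/3$. Each query is that close to only $O(1)$ doors. So the expected number of queries is $\Omega(N)$. ∎

### Proof of Theorem 11

The idea is to make the height of the robot follow two profiles at once. One profile is read from its horizontal position, and the other from its tilt.

*The profiles.* Let $Y=[-\frac1{20},\frac1{20}]^{k-1}$. Divide it into $N=M^{k-1}$ cells of width $s$, where $M=\lfloor c_0/\sqrt\varepsilon\rfloor$ for a small constant $c_0$. Choose doors and a central path as above, and let $m_j$ be the midpoint of door $j$.

Let $Z$ be the union of all facets, with the open balls of radius $s/4$ about the points $m_j$ removed. Put
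$$W(y)=6\varepsilon\max\{0,\ 1-4\operatorname{dist}(y,Z)/s\}.$$
Then $W=6\varepsilon$ on $Z\supseteq\partial Y$, and $W=0$ on the central path.

Let $b_j$ be the radial function about $m_j$ that equals $1$ up to radius $s/4$, equals $0$ from radius $s/3$ on, and is linear in between. The supports of the $b_j$ are disjoint. Define
$$g_1=30\varepsilon\sum_{j=1}^{N-1}(-1)^jb_j,\qquad g_2=30\varepsilon\,(b_{N-1}-b_1)+10\varepsilon\sum_{j=2}^{N-2}(-1)^jb_j .$$
The functions $W,g_1,g_2$ have Lipschitz constant $\Lambda=O(\varepsilon M)$. Thus $\Lambda^2=O(c_0^2\varepsilon)$.

*The instance.* For $y\in Y$, let $v(y)=(y,\sqrt{1-|y|^2})$. Define a function $p$ on the unit sphere by
$$p(\pm v(y))=W(y)\mp g_2(y),$$
and by $p=6\varepsilon$ elsewhere. It is $O(\Lambda)$-Lipschitz.

The robot is the union of three parts:

- the unit ball;
- the shell $\{tv:|v|=1,\ 4\le t\le5+p(v)\}$;
- the bar $[0,4e_1]$, which connects them.

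The obstacles are a ceiling and a floor at heights $\pm(6+4\varepsilon)$, together with the two patches
$$\{(y,\ g_1(y)\pm(2+4\varepsilon-W(y))):y\in Y\}.$$
The patches float between the ball and the shell. Translations range over $[-\frac1{20},\frac1{20}]^k$.

Write the translation as $(y_1,z)$, where $z$ is the height. As long as it is possible, write the body direction that points upward as $R^{-1}e_k=v(y_2)$ with $y_2\in Y$.

*Necessary condition.* Suppose that the clearance is at least $1-\varepsilon$. Measure the vertical gaps on the line through the center of the ball: from the ball to the patches, and from the shell to the floor and ceiling. This gives
$$|z-g_1(y_1)|+W(y_1)\le5\varepsilon,\qquad |z-g_2(y_2)|+W(y_2)\le5\varepsilon. \tag{3}$$
In particular, neither $y_1$ nor $y_2$ can meet $Z$. So $y_2$ remains defined along any such path.

*Sufficient condition.* Suppose that $W(y_1)=W(y_2)=0$, that $z=g_2(y_2)$, and that $|z-g_1(y_1)|\le\varepsilon$.

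The center of the ball is at vertical distance at least $2+3\varepsilon$ from each patch. The patches have slope $O(\Lambda)$, so the ball has clearance at least $1+3\varepsilon-O(\Lambda^2)$.

A shell point at angle $\theta\le\pi/2$ from the upward direction has height at most
$$5+O(\Lambda\theta)-4(1-\cos\theta)\le5+O(\Lambda^2).$$
The same estimate holds downward.

The bar stays within $0.2$ of height $z$, and the patches stay within $2.1$ of the center of the ball. So all other distances exceed $1.5$. For small $c_0$, the clearance is therefore at least $1+2\varepsilon$.

*A clear path.* Start at $y_1=y_2=m_1$ and $z=-30\varepsilon$. For $j=1,\dots,N-2$, run $y_2$ along the central path between $m_1$ and $m_{N-1}$, in alternating directions. Keep $z=g_2(y_2)$, and choose the rotation continuously. During stage $j$, the height $z$ goes from $g_1(m_j)$ to $g_1(m_{j+1})$ and stays within $[-30\varepsilon,30\varepsilon]$.

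On the central arc from $m_j$ to $m_{j+1}$, the function $g_1$ is monotone. Choose a continuous, strictly monotone function $\hat g$ on this arc that is within $\varepsilon$ of $g_1$ and has the same end values. Put $y_1=\hat g^{-1}(z)$ during stage $j$. The sufficient condition holds throughout. We take the final placement as the goal.

*Every path is long.* Consider a path of clearance $1-\varepsilon$ from the start to the goal. The point $y_1$ avoids $Z$, so it must visit doors $1,\dots,N-1$ in order. By (3), at these moments $z\le-25\varepsilon$ and $z\ge25\varepsilon$ alternately.

By (3) again, $g_2(y_2)$ is then alternately at most $-20\varepsilon$ and at least $20\varepsilon$. So $y_2$ lies alternately in the supports of $b_1$ and $b_{N-1}$.

Between two such moments, $y_2$ passes doors $2,\dots,N-2$ in order or in reverse order. At those doors, $z\ge5\varepsilon$ and $z\le-5\varepsilon$ alternately. Hence $z$ changes direction $\Omega(N^2)=\Omega(\varepsilon^{-(k-1)})$ times.

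*Making the instance polyhedral.* Interpolate the curved surfaces on meshes of width $c_1\sqrt\varepsilon$. This uses $O(\varepsilon^{-(k-1)/2})$ faces and has Hausdorff error $O(\Lambda c_1\sqrt\varepsilon+c_1^2\varepsilon)$. For a small constant $c_1$, the error is below $\varepsilon/2$ for both the robot and the obstacles, even after slightly thickening the bar, the patches, the floor and the ceiling.

Every clearance then changes by at most $\varepsilon$. The path constructed above keeps clearance $1+\varepsilon$. Every path of clearance $1$ had clearance at least $1-\varepsilon$ before the change, so it needs $\Omega(\varepsilon^{-(k-1)})$ moves. ∎
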